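\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hfin}{\mathcal{H}_{\rm fin}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\sob}{\mathfrak{h}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\scalprod}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of thermal ionization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"ohlich, Merkli and Sigal showed that the bound states of an atom which are
weakly coupled to black-body radiation give rise to no stationary state, if
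their Golden Rule ionization rate $\gamma$ is positive. We give a short proof
of this theorem, and enlarge the admissible coupling from order $\gamma^2$ to
order $\gamma^{1/2}$.

A vector in the kernel of the Liouvillian is a vacuum for both the incoming
and the outgoing field. Subtracting the two statements gives an exact identity
which says, to leading order, that the Golden Rule amplitudes vanish. The only
other ingredient is the virial identity of the Schr\"odinger operator.
\end{abstract}

\noindent{\bf Keywords\ } {\small Thermal ionization, Liouvillian, Fermi
Golden Rule, asymptotic fields}

\section{Introduction}

This paper concerns an electron which is bound by a Coulomb-like potential and
coupled to a massless Bose field at inverse temperature $\beta<\infty$. The
field contains quanta of every energy, so the electron should sooner or later
be ejected. The main theorem of Fr\"ohlich, Merkli and Sigal, [FMS, Theorem
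2.3], confirms this. For a small coupling constant $\lambda\neq0$, the only
normal stationary states are those built from bound states that the
interaction does not touch. Our aim is to give an elementary proof.

The mechanism we use is that \emph{a stationary state does not radiate}. Such
a state is represented by a vector $\psi$ in the kernel of the Liouvillian
$L_\lambda$. The field in this state can be computed from its source by
integrating the Heisenberg equation from $t=-\infty$, or from $t=+\infty$. The
two answers must agree, so the source has no component on the energy shell. Up
to an error $O(\lambda)$, that component is the transition amplitude in
Fermi's Golden Rule. Hence ionization must be cancelled by processes that
start in the continuum. But the virial identity shows that the electron is in
the continuum with probability $O(\lambda^2)$, which is too little.

Earlier proofs of thermal ionization use positive commutators for the
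Liouvillian, a method developed in [BFSS], [M] and applied to an idealized
atom in [FM]. The proof in [FMS] rests on the abstract virial theorems of
[FM], whose hypotheses involve commutators up to third order. It also needs a
bound on the boson number, an auxiliary conjugate operator, a Feshbach
reduction and a spectral localization. Hasler and Siebert [HS] use the same
virial theorem for compactly supported potentials. They need no energy cutoff
and their result is uniform at low temperature; we do not treat their model.
Improved number bounds and virial theorems for Liouvillians are given in [Mo].
None of these tools is used below.

Several of our ingredients are old. That asymptotic annihilation operators
vanish on eigenvectors is a basic fact of scattering theory at zero
temperature, see [HK], [DG], [FGS]. It was used to compute $a(h)\psi$ for
ground states in [H]. That an embedded eigenvector forces a coupling function
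to vanish on the energy shell is familiar from the Friedrichs model [Fr].
Proving the virial identity with finite dilations goes back to [W]. The use of
the inequality $i[H_p,A_p]\geq H_p$ in this problem, and the splitting off of
the uncoupled modes, are taken from [FMS]. What we add is the observation that
the no-radiation identity (\ref{norad}) can replace the whole positive
commutator analysis of $L_\lambda$.

\section{Definition of the model and main result}

We recall the model of [FMS] in Section \ref{model}, working directly in the
positive temperature representation. The theorem is stated in Section
\ref{result}.

\subsection{Definition of the model}
\label{model}

\subsubsection{The atom and the interaction}

On $\h_p=L^2(\R^3)$ let $H_p=-\Delta+v$, where
$v(x)=-\rho(|x|)|x|^{-1-\nu}$ and $-1<\nu\leq1$. The function $\rho\geq0$ is
smooth, bounded and non-decreasing. It is chosen so that $v$ is smooth and
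$(x\cdot\nabla)^lv$ is bounded for $0\le l\leq3$. Then
\begin{equation}
W:=-v-\tfrac12\,x\cdot\nabla v
=\frac12\Big(\frac{\rho'(|x|)}{|x|^{\nu}}
+(1-\nu)\frac{\rho(|x|)}{|x|^{1+\nu}}\Big)\geq0 .
\label{W}
\end{equation}
Let $\varphi_m$, $m\in\mathcal M$, be an orthonormal basis of bound states.
Their energies $E(m)$ are negative. We fix an antiunitary involution $\cc$
that commutes with $H_p$ and fixes each $\varphi_m$.

The field is coupled to a finite set $J_d\subset\mathcal M$ of bound states
and to an open interval (or a finite union of such) $J_c\subset[r,R]$, where
$0<r<R<\infty$. We write $p_d$ and $p_c$ for the corresponding projections and
set $p=p_d+p_c$. We split $p_d=\sum_Ep_E$ according to the energy $E$. Given a
cutoff function $\mu\in C_0^\infty(J_c)$, $0\leq\mu\leq1$, and finitely many
bounded selfadjoint operators $G_\alpha$ on $\h_p$, put
\[
G_{\alpha,J}=(p_d+\mu(H_p))\,G_\alpha\,(p_d+\mu(H_p)).
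\]
Each $G_\alpha$ comes with a form factor $g_\alpha(\omega,\Sigma)$ on
$\R_+\times S^2$. Let $n(\omega)=(e^{\beta\omega}-1)^{-1}$.

\medskip
{\it Condition B.} The potential is as above, and the following hold.
\begin{itemize}
\item {\it Form factors.} We have $g_\alpha(\cdot,\Sigma)\in C^4(\R_+)$. For
$l\leq4$, the function $\partial_\omega^lg_\alpha$ is locally square
integrable on $\R_+\times S^2$. Uniformly in $\Sigma$, it is
$O(\omega^{q_0-l})$ as $\omega\to0$ and $O(\omega^{-q_1-l})$ as
$\omega\to\infty$, for some $q_0>2$, $q_1>3$.
\item {\it Spatial decay.} With $\av{x}=(1+x^2)^{1/2}$, the operator
$\av{x}^{n_1}G_\alpha\av{x}^{n_2}$ is bounded for $n_1+n_2=0,\dots,5$.
\item {\it Fermi Golden Rule.} Let $F=\sum_\alpha
g_\alpha(\omega,\Sigma)G_\alpha$. There is a $\gamma>0$ such that, for each
$E$ and all small $\epsilon>0$,
\begin{equation}
\int_{-E}^\infty\! d\omega\,\omega^2n(\omega)\int_{S^2}\!d\Sigma\;
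p_EF\,\frac{\epsilon\,\mu(H_p)^2}{(H_p-E-\omega)^2+\epsilon^2}\,F^*p_E
\geq\gamma\,p_E .
\label{FGR}
\end{equation}
\end{itemize}

{\it Remark.} This is Condition B of [FMS]. Local square integrability is
used there without being listed (see Section 3.3.1 of that paper), and the
Planck factor in (\ref{FGR}) is misprinted there as $(e^{\beta E}-1)^{-1}$.

\subsubsection{The Liouvillian and the invariant normal states}

Following [AW], [JP], let $\h=\h_p\otimes\h_p\otimes\mathcal F$, where
$\mathcal F$ is the bosonic Fock space over $L^2(\R\times S^2,du\,d\Sigma)$.
We denote the vacuum by $\Omega$, the number operator by $N$, and the space of
vectors in $\h$ with bounded boson number by $\hfin$. Scalar products are
antilinear in the first argument, and $\varphi(f)=(a(f)+a^*(f))/\sqrt2$. Set
\[
f_\alpha(u,\Sigma)=
\begin{cases}
u\sqrt{1+n(u)}\;g_\alpha(u,\Sigma),&u>0,\\
u\sqrt{n(-u)}\;\overline{g_\alpha(-u,\Sigma)},&u<0,
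\end{cases}
\]
and $\widetilde f_\alpha(u,\Sigma)=e^{-\beta u/2}f_\alpha(u,\Sigma)
=-\overline{f_\alpha(-u,\Sigma)}$. The Liouvillian is
$L_\lambda=L_0+\lambda I$, where
\begin{align*}
L_0&=L_p+{\rm d}\Gamma(u),\qquad L_p=H_p\otimes\one-\one\otimes H_p,\\
I&=\sum_\alpha\Big(G_{\alpha,J}\otimes\one\otimes\varphi(f_\alpha)
-\one\otimes\cc G_{\alpha,J}\cc\otimes\varphi(\widetilde f_\alpha)\Big)
=:\sum_jB_j\,\varphi(f_j).
\end{align*}
Thus $(B_j,f_j)$ runs through the pairs $(G_{\alpha,J}\otimes\one,f_\alpha)$
and $(-\one\otimes\cc G_{\alpha,J}\cc,\widetilde f_\alpha)$.

Two standard facts belong to the construction of the model ([FM], [FMS,
Section 2.1]; see [BR] for the natural cone).
\begin{itemize}
\item For each $\lambda\in\R$, the operator $L_\lambda$ is essentially
selfadjoint on $\dom=\dom(L_0)\cap\hfin$. The dynamics of the von Neumann
algebra $\mathfrak M_\beta$ of observables is
$\sigma_{t,\lambda}=e^{itL_\lambda}(\cdot)e^{-itL_\lambda}$.
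\item The $\sigma_{t,\lambda}$-invariant normal states correspond bijectively
to the unit vectors in $\mathcal P\cap\ker L_\lambda$, where
$\mathcal P\subset\h$ is the natural cone.
\end{itemize}
Finally, let $J$ be the antiunitary involution that exchanges the two factors
$\h_p$, applies $\cc$ to both, and acts on each boson by
$h(u,\Sigma)\mapsto-\overline{h(-u,\Sigma)}$. The formulas above give
$JL_\lambda J=-L_\lambda$.

\subsection{Main result}
\label{result}

Fix an arbitrary $\beta_0>0$ and let $\beta\geq\beta_0$. Throughout, $k$ and
$k_0$ denote positive constants that depend only on $\beta_0$, $v$, $J_d$, the
$G_\alpha$ and the $g_\alpha$. They do not depend on $\lambda$, $\beta$, $r$,
$R$ or $\mu$. The value of $k$ may change from line to line.

Let $A_p=-\frac i4(x\cdot\nabla+\nabla\cdot x)$. Apart from $\gamma$ and $r$,
the cutoff enters only through the number
\begin{equation}
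\kappa=\sum_\alpha\|C_\alpha\|,\qquad
C_\alpha=i[G_{\alpha,J},\,p_cA_pp_c].
\label{kappa}
\end{equation}
More precisely, $C_\alpha=i(Y_\alpha^*-Y_\alpha)$, where
$Y_\alpha=p_cA_pp_cG_{\alpha,J}$ is bounded by Lemma \ref{cutlemma}.

\begin{theorem}[Thermal ionization]
\label{main}
Assume Condition B. There is a $k_0>0$ such that, for
\begin{equation}
0<|\lambda|\leq\lambda_0:=k_0\Big(\frac{\gamma\,r}{r+\kappa}\Big)^{1/2},
\label{lambda0}
\end{equation}
the kernel of $L_\lambda$ equals
\[
\mathcal K=\overline{\rm span}\,\big\{\varphi_m\otimes\varphi_n\otimes\Omega\
\big|\ m,n\in\mathcal M\setminus J_d,\ E(m)=E(n)\big\}.
\]
Hence the $\sigma_{t,\lambda}$-invariant normal states correspond bijectively
to the unit vectors in $\mathcal P\cap\mathcal K$. Moreover,
\begin{equation}
\lambda_0\geq c\,\gamma^{1/2}r\geq c'\gamma^2r,
\label{compare}
\end{equation}
where $c,c'>0$ depend only on the data entering $k_0$ and on upper bounds for
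$R$ and $r\kappa$.
\end{theorem}

{\it Remarks.} 1) This contains [FMS, Theorem 2.3], including the bound
$\lambda_0\geq c'\gamma^2r$ with $c'$ independent of $\beta$ and $r$. That
independence is proved in [FMS] under two conventions. The first is that
$\beta\geq\beta_0$ (Proposition 5.1 there). The second is that the norms of
the commutators $i[G_{\alpha,J},\chi A_p\chi]$ are absorbed in the constants
(the bound on $I_1$ in Sections 3.2 and 5.2 there). Here $\chi$ is a function
of $H_p$ with $\chi p=p_c$. Since $C_\alpha$ is the compression of this
commutator to $\ran p$, the second convention bounds $\kappa$, and hence
$r\kappa$. Uniformity as $\beta\to0$, or over arbitrarily steep cutoffs $\mu$,
is proved neither there nor here.

2) We need only $r\kappa$ to be bounded, not $\kappa$. By Lemma
\ref{cutlemma}, this holds as $r\to0$ when $\mu$ is the indicator function of
$(r,R)$ smoothed on the scale $r$, because then $\|\mu'\|_2=O(r^{-1/2})$ and
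$\|\mu''\|_2=O(r^{-3/2})$.

3) The proof uses only two derivatives of $g_\alpha$, and of the spatial decay
only the boundedness of $G_\alpha\av{x}$.

\section{Asymptotic fields and the absence of radiation}

We write $L=L_\lambda$ and $\sob^s=H^s(\R;L^2(S^2))$. For an operator $B$ on
$\h_p\otimes\h_p$ we set $B(t)=e^{itL_p}Be^{-itL_p}$.

All we need to know about the form factors is that $\|f_j\|_{\sob^2}\leq k$
(Lemma \ref{fflemma}). Write $f_j(u,\Sigma)=\int e^{-itu}\widehat
f_j(t,\Sigma)\,dt$. By the Schwarz inequality and Plancherel's theorem,
\begin{equation}
b(\Sigma):=\sum_j\int_\R(1+|t|)\,|\widehat f_j(t,\Sigma)|\,dt
\quad\text{satisfies}\quad\int_{S^2}b^2\,d\Sigma\leq k .
\label{b}
\end{equation}
For $h\in\sob^1$, the function $u\mapsto\scalprod{h(u)}{f_j(u)}_{L^2(S^2)}$
lies in $H^1(\R)$. In the same way we therefore get
\begin{equation}
\int_\R|\scalprod{h}{e^{itu}f_j}|\,dt\leq k\|h\|_{\sob^1}.
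\label{cook}
\end{equation}

\subsection{A no-radiation theorem}

\begin{theorem}
\label{noradthm}
Let $\lambda\neq0$ and let $\psi\in\ker L$ be a unit vector. Then
$\psi\in\dom(a(f_j))$ for all $j$, and
\begin{gather}
\|a(f_j)\psi\|\leq k|\lambda|,\label{abound}\\
\sum_jf_j(-L,\Sigma)\,B_j\psi=0\quad\text{for almost every }\Sigma\in S^2.
\label{norad}
\end{gather}
\end{theorem}

{\it Proof.} For $h\in\sob^1$ define
\[
Q_t=\frac{i\lambda}{\sqrt2}\sum_j\int_0^t\scalprod{h}{e^{isu}f_j}\,
e^{isL}B_je^{-isL}\,ds .
\]
By (\ref{cook}), $Q_t$ has norm limits $Q_\pm$ as $t\to\pm\infty$, and
$\|Q_\pm\|\leq k|\lambda|\,\|h\|_{\sob^1}$. We claim that
$\psi\in\dom(a(h))$ and
\begin{equation}
Q_+\psi=a(h)\psi=Q_-\psi .
\label{inout}
\end{equation}

We first integrate the Heisenberg equation for $a(h)$. Let
$V(t)=e^{itL_0}e^{-itL}$ and $I(t)=\sum_jB_j(t)\varphi(e^{itu}f_j)$. If $\phi$
has at most $n_0$ bosons, iterating Duhamel's formula expands $V(t)\phi$ in
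the Dyson series. Its $n$-th term has at most $n+n_0$ bosons. This term and
the $n$-th remainder have norm at most
$|k\lambda t|^n\sqrt{(n+n_0)!}\,\|\phi\|/n!$. Hence $V(t)\phi$ is continuously
differentiable in the graph norm of $N$, with derivative
$-i\lambda I(t)V(t)\phi$. On $\dom(N)$ we have
\[
[a(h),I(t)]=\frac1{\sqrt2}\sum_j\scalprod{h}{e^{itu}f_j}B_j(t).
\]
Differentiating $\scalprod{V(t)\phi'}{a(h)V(t)\phi}$ for
$\phi,\phi'\in\hfin$ and integrating again, we obtain
\[
V(t)^*a(h)V(t)=a(h)-Q_t
\]
on $\hfin$. This extends to $\dom(a(h))$, since $\hfin$ is a core for the
closed operator $a(h)$. For $\phi\in\hfin$, we apply it to the vector
$e^{itL}\phi\in\dom(N)$ and find
\begin{equation}
\|(a(h)-Q_t)\,e^{itL}\phi\|=\|a(e^{-itu}h)\phi\|\longrightarrow0
\qquad(t\to\pm\infty).
\label{decay}
\end{equation}
The limit is zero because $e^{-itu}h\to0$ weakly and $\phi$ has bounded boson
number.

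Now choose $\phi_n\in\hfin$ with $\phi_n\to\psi$. Then choose
$t_n\to\pm\infty$ so fast that (\ref{decay}), with $\phi=\phi_n$ and $t=t_n$,
tends to zero. Since $e^{itL}\psi=\psi$, the vectors
$\psi_n=e^{it_nL}\phi_n$ converge to $\psi$, and $a(h)\psi_n\to Q_\pm\psi$.
As $a(h)$ is closed, (\ref{inout}) follows.

The choice $h=f_j$ gives (\ref{abound}). Next take $h=e^{-u^2}\eta(\Sigma)$
with $\eta\in L^2(S^2)$. Since $(Q_+-Q_-)\psi=0$ and $\lambda\neq0$, Fourier
inversion gives
\[
0=\sum_j\int_\R\scalprod{h}{e^{itu}f_j}\,e^{itL}B_j\psi\,dt
=2\pi e^{-L^2}\int_{S^2}\overline{\eta(\Sigma)}\sum_jf_j(-L,\Sigma)B_j\psi\,
d\Sigma .
\]
The operator $e^{-L^2}$ is injective and $\eta$ is arbitrary, so (\ref{norad})
holds. \done

\subsection{Application to atomic operators}

Let $\psi$ be as in Theorem \ref{noradthm}, with $0<|\lambda|\leq1$. Recall
that $a(f)$ and $a^*(f)$ have the same domain, and that
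$\|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2$. So (\ref{abound}) implies, for
every bounded $C$ on $\h_p\otimes\h_p$,
\begin{equation}
\|\varphi(f_j)\psi\|\leq k,\qquad
|\scalprod{\psi}{C\varphi(f_j)\psi}|\leq k|\lambda|\,\|C\| .
\label{field}
\end{equation}
For the second bound, move $a^*(f_j)$ to the left side of the scalar product.

Call $B$ \emph{atomic} if it equals $X\otimes\one$ or $\one\otimes X$, with
$X=pXp$ bounded. All $B_j$ are atomic. Since $H_pp$ is bounded, an atomic $B$
preserves $\dom(L_0)$, and $B(t)$ is atomic and norm differentiable.

\begin{lemma}
If $B$ is atomic, then $B\psi\in\dom(L)$ and
\begin{gather}
LB\psi=[L_p,B]\psi+\lambda\sum_j[B_j,B]\,\varphi(f_j)\psi,\label{eom}\\
\|e^{itL}B\psi-B(t)\psi\|\leq k|\lambda|\,|t|\,\|B\| .\label{free}
\end{gather}
\end{lemma}

{\it Proof.} Let $\phi$ be in the domain of every $\varphi(f_j)$. Testing
against $\dom$, which is a core for both $L$ and $L_0$, shows that
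$\phi\in\dom(L)$ if and only if $\phi\in\dom(L_0)$, and that then
$L\phi=L_0\phi+\lambda I\phi$. Applying this first to $\psi$ and then to
$B\psi$ gives (\ref{eom}). By (\ref{eom}),
\[
\frac{d}{ds}\,e^{isL}B(t-s)\psi
=i\lambda\,e^{isL}\sum_j[B_j,B(t-s)]\,\varphi(f_j)\psi ,
\]
and (\ref{free}) follows from the first bound in (\ref{field}). \done

\section{Proof of Theorem \ref{main}}

From now on, operators on $\h_p$ act on the first factor of $\h$, unless we
say otherwise.

\subsection{Reduction of the Liouvillian}

It suffices to prove that
\begin{equation}
\ker L\cap\ran p=\{0\}.
\label{goal}
\end{equation}
Indeed, $p$ commutes with $L$, so (\ref{goal}) implies $p\psi=0$ for every
$\psi\in\ker L$. The same holds for $J\psi\in\ker L$, and $JpJ$ is $p$ acting
on the second factor. Hence $\ker L$ lies in the range of
$(\one-p)\otimes(\one-p)\otimes\one$, where $L=L_0$. The eigenspaces of $L_0$
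are spanned by products of eigenvectors of its three summands, and $\Omega$ is
the only eigenvector of ${\rm d}\Gamma(u)$. So the kernel of $L_0$ on that
range is $\mathcal K$.

\subsection{The Golden Rule amplitudes}

The amplitude for ionization from the level $E$ is
\begin{equation}
T_E(\Sigma)=\sum_\alpha f_\alpha(E-H_p,\Sigma)\,\mu(H_p)G_\alpha p_E,
\qquad\|T_E(\Sigma)\|\leq k\,b(\Sigma).
\label{T}
\end{equation}
To relate it to (\ref{FGR}), put for $\omega>0$
\[
w_{\alpha\alpha'}(\omega)=\omega^2n(\omega)\int_{S^2}
g_\alpha\overline{g_{\alpha'}}\,d\Sigma
=\int_{S^2}\overline{f_\alpha(-\omega,\Sigma)}\,f_{\alpha'}(-\omega,\Sigma)\,
d\Sigma .
\]
These functions are bounded and continuous, by (\ref{b}). Hence, for $y>0$,
\[
\int_{-E}^\infty\frac{\epsilon\,w_{\alpha\alpha'}(\omega)}
{(y-E-\omega)^2+\epsilon^2}\,d\omega\longrightarrow\pi\,w_{\alpha\alpha'}(y-E)
\qquad(\epsilon\to0),
\]
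and the left side is bounded uniformly in $y$ and $\epsilon$. By the spectral
theorem we may let $\epsilon\to0$ in (\ref{FGR}), which gives
\begin{equation}
\pi\int_{S^2}T_E(\Sigma)^*T_E(\Sigma)\,d\Sigma\geq\gamma\,p_E .
\label{FGR0}
\end{equation}
In particular $\gamma\leq k$. Together with
$r/(r+\kappa)\geq r^2/(R^2+r\kappa)$, this proves (\ref{compare}). It also
shows that $\lambda_0\leq1$ if $k_0$ is small enough.

\subsection{The kernel of $L$ on $\ran p$}

Let $0<|\lambda|\leq1$, and suppose that $\psi\in\ker L\cap\ran p$ is a unit
vector. Write $\av{B}=\scalprod{\psi}{B\psi}$, so that
$\av{p_d}+\av{p_c}=1$. We show that both terms are small.

\begin{proposition}
\label{cont}
We have $\av{p_c}\leq k\lambda^2\kappa/r$.
\end{proposition}

\begin{proposition}
\label{disc}
We have $\gamma\av{p_d}\leq k\,(\lambda^2+\av{p_c})$.
\end{proposition}

Since $\gamma\leq k$, the two propositions give
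\[
\gamma=\gamma\av{p_d}+\gamma\av{p_c}\leq k\lambda^2(1+\kappa/r).
\]
Under (\ref{lambda0}) the right side is at most $kk_0^2\gamma$, which is a
contradiction for small $k_0$. This proves (\ref{goal}), and with it Theorem
\ref{main}.

Both propositions use the scalar product of (\ref{eom}) with $\psi$. For a
bounded operator $X=pXp$ on $\h_p$, it reads
\begin{equation}
\av{[H_p,X]}=-\lambda\sum_\alpha\av{[G_{\alpha,J},X]\,\varphi(f_\alpha)} .
\label{balance}
\end{equation}

{\it Proof of Proposition \ref{cont}.} The dilations $U_s=e^{isA_p}$ act by
$(U_s\phi)(x)=e^{3s/4}\phi(e^{s/2}x)$, so
$U_s^*H_pU_s=-e^s\Delta+v(e^{-s/2}x)$. Since $x\cdot\nabla v$ is bounded, the
operators
\begin{equation}
D_s=s^{-1}(U_s^*H_pU_s-H_p),\qquad0<|s|\leq1,
\label{Ds}
\end{equation}
are uniformly bounded from $\dom(H_p)$ to $\h_p$. As $s\to0$, they converge
strongly to $-\Delta-\frac12x\cdot\nabla v=H_p+W$.

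In (\ref{balance}) take $X=X_s=s^{-1}p_c(U_s-\one)p_c$ and let $s\to0$. On the
left side,
\[
[H_p,X_s]=p_cU_sD_sp_c\longrightarrow p_c(H_p+W)p_c
\]
strongly. On the right side, $X_sG_{\alpha,J}\to iY_\alpha$ and
$X_s^*G_{\alpha,J}\to-iY_\alpha$ strongly, so that
$[G_{\alpha,J},X_s]\to C_\alpha$ weakly. By (\ref{W}) and (\ref{field}),
\[
r\av{p_c}\leq\av{p_c(H_p+W)p_c}
=-\lambda\sum_\alpha\av{C_\alpha\varphi(f_\alpha)}\leq k\lambda^2\kappa .
\]
\done

{\it Proof of Proposition \ref{disc}.} Write (\ref{norad}) as
$\sum_j\int\widehat f_j(t,\Sigma)\,e^{itL}B_j\psi\,dt=0$, and use (\ref{free})
to replace $e^{itL}B_j\psi$ by $B_j(t)\psi$. For almost every $\Sigma$ we get
\begin{equation}
\|(M+\widetilde M)\psi\|\leq k|\lambda|\,b(\Sigma),\qquad
M=\sum_\alpha\int\widehat f_\alpha(t,\Sigma)\,
e^{itH_p}G_{\alpha,J}e^{-itH_p}\,dt .
\label{M}
\end{equation}
Here $\widetilde M$ collects the terms that act on the second factor $\h_p$,
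so it commutes with $p_c$. Both $M$ and $\widetilde M$ have norm at most
$k\,b(\Sigma)$.

Carrying out the $t$-integral gives $p_cMp_E=T_E(\Sigma)$. Put
$T=\sum_ET_E=p_cMp_d$. Since $p_d\psi=\psi-p_c\psi$,
\[
T\psi=p_c(M+\widetilde M)\psi-(p_cM+\widetilde M)\,p_c\psi .
\]
Thus $\|T\psi\|\leq k\,b(\Sigma)(|\lambda|+\|p_c\psi\|)$. We square this and
integrate over $\Sigma$, using (\ref{b}):
\begin{equation}
\av{\Gamma}\leq k\,(\lambda^2+\av{p_c}),\qquad
\Gamma:=\int_{S^2}T^*T\,d\Sigma=\sum_{E,E'}p_E\Gamma p_{E'} .
\label{upper}
\end{equation}
By (\ref{FGR0}), the terms with $E=E'$ add up to at least $\gamma p_d/\pi$.
For $E\neq E'$, the operator $X=p_E\Gamma p_{E'}$ satisfies
$[H_p,X]=(E-E')X$ and $\|X\|\leq k$. So (\ref{balance}) and (\ref{field}) give
$|\av{X}|\leq k\lambda^2$. There are finitely many such terms, hence
$\av{\Gamma}\geq\gamma\av{p_d}/\pi-k\lambda^2$. Comparison with (\ref{upper})
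completes the proof. \done

\appendix
\section{Appendix}

We prove the two one-particle bounds used above.

\subsection{Regularity of the form factors}

\begin{lemma}
\label{fflemma}
We have $\|f_j\|_{\sob^2}\leq k$ for all $j$.
\end{lemma}

{\it Proof.} By reflection, it is enough to consider $f_\alpha$. Let
$\theta(y)$ be either $(e^y-1)^{-1/2}$ or $(1-e^{-y})^{-1/2}$. For $l\leq2$
and $y>0$ we have $|y^l\theta^{(l)}(y)|\leq k(1+y^{-1/2})$. For
$\beta\geq\beta_0$ this gives
\[
|\partial_\omega^l\,\theta(\beta\omega)|\leq k\,\omega^{-l}(1+\omega^{-1/2}).
\]
By Leibniz' rule, $|\partial_u^lf_\alpha|$ is at most $k|u|^{q_0+1/2-l}$ near
$u=0$ and at most $k|u|^{1-q_1-l}$ for large $|u|$. In between it has a square
integrable majorant independent of $\beta$. The first bound shows that
$f_\alpha(\cdot,\Sigma)\in C^2(\R)$, and the three bounds together give the
claim. \done

\subsection{The energy cutoff}

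\begin{lemma}
\label{cutlemma}
The operator $\mu(H_p)G_\alpha$ maps $\h_p$ into $\dom(A_p)$, and
\[
\kappa\leq2\sum_\alpha\|A_p\,\mu(H_p)G_\alpha\|
\leq k_R\big(1+\|\mu'\|_2^{1/2}\|\mu''\|_2^{1/2}\big),
\]
where $k_R$ depends only on $R$, $v$ and the $G_\alpha$.
\end{lemma}

{\it Proof.} The first inequality holds because
$p_cG_{\alpha,J}=\mu(H_p)G_\alpha(p_d+\mu(H_p))$. For the remaining claims it
suffices, by the spectral theorem, to bound
\begin{equation}
s^{-1}(U_s-\one)\mu(H_p)G_\alpha
=s^{-1}\mu(H_p)(U_s-\one)G_\alpha+s^{-1}[U_s,\mu(H_p)]\,G_\alpha
\label{split}
\end{equation}
uniformly in $0<|s|\leq1$.

Since $G_\alpha\av{x}$ is bounded, $\|G_\alpha A_p\phi\|\leq k\|\phi\|_{H^1}$
for Schwartz functions $\phi$. Integrating along $U_{-s}$ gives
$\|G_\alpha(U_{-s}-\one)\phi\|\leq k|s|\,\|\phi\|_{H^1}$, and this extends to
all $\phi\in H^1(\R^3)$. The operator $\mu(H_p)$ maps $L^2$ to $H^1$ with norm
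at most $k_R$. Taking adjoints, we see that the first term on the right side
of (\ref{split}) has norm at most $k_R$.

For the second term let $Z=(H_p+e_0)^{-1}$, with $e_0=1+\|v\|_\infty$. The
resolvent identity reads $U_s^*ZU_s-Z=-s\,U_s^*ZU_sD_sZ$, with $D_s$ as in
(\ref{Ds}). Hence $\|[U_s,Z]\|\leq k|s|$, and by Duhamel's formula
$\|[U_s,e^{itZ}]\|\leq k|s|\,|t|$. Now $\mu(H_p)=\zeta(Z)$, where
$\zeta(z)=\mu(z^{-1}-e_0)$ belongs to $C_0^\infty(\R_+)$. Therefore
\[
\|s^{-1}[U_s,\mu(H_p)]\|\leq k\int|t\,\widehat\zeta(t)|\,dt
\leq k\,\|\zeta'\|_2^{1/2}\|\zeta''\|_2^{1/2}
\leq k_R\,\|\mu'\|_2^{1/2}\|\mu''\|_2^{1/2}.
\]
The middle step is the Schwarz inequality with weight $\tau^2+t^2$, optimized
over $\tau$. The last step follows from the chain rule and
$\|\mu'\|_2\leq R\|\mu''\|_2$. \done

\end{document}
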